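\documentclass[onecolumn,aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{$q$-Deformed Gross--Pitaevskii Equation from the Many-Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a Gross--Pitaevskii equation (GPE) from the Hamiltonian of interacting $q$-bosons on a three-dimensional lattice. The deformation is fixed, there is of order one particle per site, and the lattice spacing tends to zero. The equation is quasilinear, with coefficients given by the $q$-exponential. First, we prove that the exact minimum of the free energy converges to the minimum of the corresponding functional, and that ground states condense on its minimizers. Next, we prove that the exact dynamics follows the time-dependent equation as long as its solution is smooth. The free energy and the dynamics both converge at an explicit rate.
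\end{abstract}
\maketitle

\section{Introduction}\label{s1}
Besides the Bose--Einstein and Fermi--Dirac statistics, several generalized statistics are in use. One of the best known is that of the $q$-bosons of Biedenharn and Macfarlane \cite{Bi,Ma}. Deformed bosons appear in lattice hopping models \cite{BIK}, in zero-range processes \cite{SW}, and in models of dark matter \cite{MKNM}.

For ordinary bosons, the GPE is a theorem about the many-body problem, both for the ground state \cite{LSY,LS} and for the dynamics \cite{ESY,BOS,BK}. On a lattice, the dilute ground state energy \cite{MNW} and the mean-field dynamics in high dimension \cite{FPP} have also been established.

For deformed statistics, the derivations known to us rest on an ansatz. Avancini, Marinelli and Krein obtained a GPE for quons from a condensed trial state \cite{AMK}. Deformed coherent states have been used in the time-dependent variational method \cite{Ku}. Maleki and Mohammadzadeh placed the Jackson derivative in the kinetic term, minimized the free energy over product states, and found a time-independent $q$-deformed GPE \cite{MM}. This equation was recently applied to galactic halos \cite{MKNM}. These works neither prove condensation nor control the error.

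In the present paper we start from a field that obeys the $q$-oscillator algebra and make no ansatz for the state. We arrive at
\begin{equation}\label{GPE}
iR'(|\psi|^2)\,\partial_t\psi=-\Delta\psi+\big[V R'(|\psi|^2)+gW'(|\psi|^2)\big]\psi,
\qquad R(z)=\frac{ze_q'(z)}{e_q(z)},\quad W(z)=\frac{z^2e_q''(z)}{2e_q(z)},
\end{equation}
where $e_q$ is the $q$-exponential. Theorem 1 establishes the stationary equation together with condensation, and Theorem 2 establishes the time-dependent one. Equation (\ref{GPE}) is not the equation of Ref.~\cite{MM}. Here the Jackson derivative acts on the amplitude of each oscillator, as in the Bargmann representation, and not on the position.

Several of our tools come from earlier work. The kinetic energy is similar to a zero-range generator, so Theorem 1 is related to Donsker--Varadhan asymptotics for lattice gases \cite{KL,BGL}. Its proof uses the joint measurement idea of Arthurs and Kelly \cite{AK}. For Theorem 2 we use counting of excitations \cite{Pi,FPP}, a Gr\"onwall estimate for a corrected energy \cite{BOS,BK}, correctors as in non-gradient hydrodynamics \cite{KL}, and a Bochner identity of the type in Ref.~\cite{BCDP}.

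The plan of the paper is as follows. Section~\ref{s2} reviews the algebra and its coherent states. Section~\ref{s3} introduces the Hamiltonian and the basic inequalities. We derive the stationary GPE in Section~\ref{s4} and the time-dependent GPE in Section~\ref{s5}. Section~\ref{s6} contains our conclusions.

\section{$q$-OSCILLATOR ALGEBRA AND $q$-COHERENT STATES}\label{s2}
We fix $0<q<1$. Throughout, $C$ denotes constants that do not depend on the lattice size, and $A\asymp B$ means $A/C\le B\le CA$. The oscillator is defined by
\begin{equation}
c|n\ra=[n]^{1/2}|n-1\ra,\qquad [n]=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad cc^\dag-qc^\dag c=q^{-n}.
\end{equation}
Its commutator is
\begin{equation}\label{k}
k=[c,c^\dag]=\frac{q^{n+1/2}+q^{-n-1/2}}{q^{1/2}+q^{-1/2}}\ge1,\qquad k\asymp1+[n]\asymp q^{-n}.
\end{equation}
With $e_q(z)=\sum_n z^n/[n]!$, the normalized eigenvector of $c$ with eigenvalue $\zeta\in\mathbb C$ is
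\begin{equation}
u_0(\zeta)=e_q(|\zeta|^2)^{-1/2}\sum_n\frac{\zeta^n}{\sqrt{[n]!}}\,|n\ra .
\end{equation}
In this state $n$ has mean $R(|\zeta|^2)$ and $n(n-1)/2$ has mean $W(|\zeta|^2)$.

We put $a=c-\zeta$. Let $P$ and $\Pi$ be the orthogonal projections on $\ker a$ and $\ker a^2$, and let $Q=1-P$ and $\Pi^\perp=1-\Pi$. Differentiating the series in $\zeta$ and orthogonalizing, we obtain orthogonal vectors $u_0,u_1,u_2$ with
\begin{equation}\label{u}
au_1=u_0,\qquad a^2u_2=u_0,\qquad \|u_1\|^2=R'(|\zeta|^2),\qquad
\la u_1,f(n)u_0\ra=\partial_{\bar\zeta}\la u_0,f(n)u_0\ra .
\end{equation}
They are smooth in $\zeta$ and decay faster than any exponential in $n$. The first two span $\ker a^2$.

Since $aa^\dag=a^\dag a+k\ge1$, the operators $a$ and $a^2$ are onto, and
\begin{equation}\label{gap}
\|Q\chi\|\le\|a\chi\|,\qquad \|\Pi^\perp\chi\|\le\|a^2\chi\|.
\end{equation}
In particular $0<R'\le1$. For bounded $\zeta$, Eq.~(\ref{k}) gives
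\begin{equation}\label{wt}
\|k^{1/2}\chi\|\le C(\|a\chi\|+\|\chi\|),\qquad \|k\chi\|\le C(\|a^2\chi\|+\|\chi\|).
\end{equation}

We also need one fact about two commuting oscillators $c_x,c_y$. The operator $c_x-c_y$ maps the sector $n_x+n_y=n$ onto the sector $n-1$, because $(c_x-c_y)(c_x-c_y)^\dag\ge k_x+k_y\ge2$. Its kernel in that sector is therefore spanned by the symmetric vector $\sum_j([j]![n-j]!)^{-1/2}|j,n-j\ra$. If $\mathcal A$ projects on the antisymmetric vectors, it follows that
\begin{equation}\label{anti}
\|\mathcal A\chi\|\le\|(c_x-c_y)\chi\|.
\end{equation}

\section{$q$-BOSON HAMILTONIAN IN THREE DIMENSIONS}\label{s3}
Let $L$ be a large even integer. We place one oscillator at each site of the lattice $\Lambda=(L^{-1}\mathbb Z/\mathbb Z)^3$ in the unit torus. Oscillators at different sites commute. In units $\hbar=2m=1$, the Hamiltonian is
\begin{equation}\label{H}
H=K+\sum_xv_x(n_x),\qquad K=L^2\sum_{\la xy\ra}(c_x-c_y)^\dag(c_x-c_y),\qquad v_x(n)=V(x)n+\frac g2n(n-1).
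\end{equation}
Here $\la xy\ra$ runs over nearest-neighbor bonds, $V$ is a smooth real potential, and $g$ is the contact coupling. The Hamiltonian conserves $N=\sum_xn_x$. At filling of order one, the interaction energy per particle is comparable with the lowest kinetic energy in the box, as in the usual Gross--Pitaevskii limit.

The one-body matrix $\gamma$ of a state $\Psi$ has the kernel $\la\Psi,c_y^\dag c_x\Psi\ra$. It acts on $\ell^2(\Lambda)$ with the measure $L^{-3}\sum_x$. We write $\la A\ra=\la\chi,A\chi\ra$ for the vector under consideration. Computations are done on vectors that decay faster than any exponential in $N$.

Given a bounded function $\psi$, we apply Section~\ref{s2} at each site with $\zeta=\psi(x)$. Let $\Delta_L$ be the lattice Laplacian, $h=1-\Delta_L$, and $A_e=a_x-a_y$ for a bond $e=\la xy\ra$. We define
\begin{equation}\label{E}
\E=\sum_{x,y}h_{xy}a_x^\dag a_y=\sum_xa_x^\dag a_x+L^2\sum_eA_e^\dag A_e,\qquad \Q=\sum_xQ_x\le\E .
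\end{equation}
Thus $L^{-3}\E$ is the squared $H^1$ distance between the field and $\psi$.

We put $\alpha=h^{1/2}a$, $b=ha$ and $D(\chi)^2=\sum_{x,y}\|\alpha_x\alpha_y\chi\|^2$. For any operator $G$,
\begin{equation}\label{B1}
\la\E\chi,G\chi\ra=\sum_x\la\alpha_x\chi,G\alpha_x\chi\ra+\sum_x\la b_x\chi,[a_x,G]\chi\ra .
\end{equation}
Since $[a_x,\E]=k_xb_x$, the choice $G=\E$ gives the Bochner identity
\begin{equation}\label{B2}
\|\E\chi\|^2=D(\chi)^2+\sum_x\|k_x^{1/2}b_x\chi\|^2 .
\end{equation}

The eigenvalues of $h$ are $h_p\asymp1+|p|^2$, where $p\in2\pi\mathbb Z^3$ and $-\pi L<p_i\le\pi L$. Hence $(h^{-1})_{xx}\le CL^{-2}$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{S1}
a_x^\dag a_x\le CL^{-2}\E .
\end{equation}
For lattice vectors $r,s$ and $0<\delta\le1$ we also have
\begin{align}
\sum_x\|a_{x+r}a_{x+s}\chi\|^2&\le CL^{-3}D(\chi)^2,\label{S2}\\
\sum_x\|(a_{x+r}a_{x+s}-a_x^2)\chi\|^2&\le C\delta L^{-3}D(\chi)^2\qquad\text{if }|r|,|s|\le C\delta .\label{S3}
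\end{align}
Indeed, use Parseval's identity in $x$, and then Cauchy--Schwarz at fixed total momentum $p+p'$. The left sides are at most $L^{-3}D^2$ times the supremum of $\sum_p|\omega|^2/(h_ph_{p'})$, with $\omega=e^{i(pr+p's)}$ or $\omega=e^{i(pr+p's)}-1$. Ordering $h_p\le h_{p'}$ bounds these sums by $2\sum_ph_p^{-2}\le C$ and $C\sum_ph_p^{-1}\min(h_p^{-1},\delta^2)\le C\delta$.

Next we bound the field by conserved quantities. Let $\E^\circ$ be the operator (\ref{E}) for $\psi=0$, and let $\Xi=L^3q^{-2N/L^3}$. Take $\chi$ with $N=\nu L^3$, and put $\bar c=L^{-3}\sum_xc_x$. In each configuration of $\bar c\chi$, at least half of the sites have $n_x\le2\nu$. Thus
\[
\tfrac12L^3\|\bar c\chi\|^2\le2\sum_x\|\mathbf 1(n_x\le2\nu)c_x\chi\|^2+2\sum_x\|(c_x-\bar c)\chi\|^2\le C\la\Xi+K\ra ,
\]
where the last step uses the Poincar\'e inequality. This gives $\E^\circ\le C(K+\Xi)$. Moreover, $|v_x(n)|$ is bounded by an arbitrarily small multiple of $[n]$ plus a constant. Hence $\E^\circ\le C_1(H+C_1\Xi)$ for some constant $C_1$.

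We now use Eq.~(\ref{B1}) with $\psi=0$ and $G=H+C_1L^3q^{-2\nu}$. We have
\[
[c_x,H]=k_x(b_x-c_x)+(V+gn_x)c_x,\qquad |V+gn|\le Ck,
\]
and therefore
\[
\mathrm{Re}\la\E^\circ\chi,G\chi\ra\ge C_1^{-1}D^2+\tfrac12\sum_x\|k_x^{1/2}b_x\chi\|^2-C\sum_x\|k_x^{1/2}c_x\chi\|^2 .
\]
By Eqs.~(\ref{wt}) and (\ref{S2}), the last sum is at most $C(L^{-3}D^2+L^3\|\chi\|^2)$. The same bound applies in the identity $\|\sum_xc_x^\dag c_x\chi\|^2=\sum_{x,y}\|c_xc_y\chi\|^2+\sum_x\|k_x^{1/2}c_x\chi\|^2$. Using Eq.~(\ref{B2}) and summing over the sectors, we obtain for large $L$
\begin{equation}\label{mom}
\Big\|\sum_xk_x\chi\Big\|\le C\|(\E^\circ+L^3)\chi\|\le C\big(\|H\chi\|+\|\Xi\chi\|\big).
\end{equation}
At fixed $L$, the first inequality also shows that $\E^\circ$ is self-adjoint on the domain of $\sum_xk_x$. The same holds for $\E$, since $\E-\E^\circ$ is of first order in $c,c^\dag$. The Hamiltonian is defined on this domain.

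\section{THE STATIONARY GROSS--PITAEVSKII EQUATION OF DEFORMED STATISTICS}\label{s4}
In this section $g>0$ and $\mu\in\mathbb R$. We compare $E_L=\inf\mathrm{spec}(H-\mu N)$ with the minimum of
\begin{equation}\label{F}
\F(\phi)=\int\big(|\nabla\phi|^2+U(x,\phi)\big)dx,\qquad U(x,\zeta)=(V(x)-\mu)R(|\zeta|^2)+gW(|\zeta|^2).
\end{equation}
The function $U$ is the mean of $\tilde v=v_x(n)-\mu n$ in $u_0(\zeta)$. Since $\tilde v^2\le C(1+[n])$, Eq.~(\ref{u}) gives, for all $\zeta$,
\begin{equation}\label{U}
\|\tilde vu_0\|+|U|+|\nabla_xU|+|\nabla_\zeta U|\le C(1+|\zeta|).
\end{equation}

We have $U\ge gR^2/4-C$, and $R(z)\to\infty$ as $z\to\infty$. A bound on $\F(\phi)$ therefore bounds $\|\nabla\phi\|_2$, and it bounds $|\phi|$ on half of the torus. By the Poincar\'e and Rellich theorems, every minimizing sequence has a subsequence that converges in $L^2$ to a minimizer. Let $\mathcal M$ be the set of minimizers and $\F_{\min}$ the minimum. The minimizers solve
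\begin{equation}\label{stat}
-\Delta\phi+\big[(V-\mu)R'(|\phi|^2)+gW'(|\phi|^2)\big]\phi=0 .
\end{equation}
By Eq.~(\ref{U}) and elliptic regularity, $\mathcal M$ is bounded in every $C^j$. The trial state $\bigotimes_xu_0(\phi(x))$ with $\phi\in\mathcal M$ then gives
\begin{equation}\label{up}
L^{-3}E_L\le\F_{\min}+C/L .
\end{equation}

For the lower bound, we note that $H-\mu N\ge gN^2/(4L^3)-CL^3$ and $E_L\le0$. Hence ground states exist and have $N\le CL^3$. Let $\Psi$ be a normalized ground state. By Eq.~(\ref{mom}), $\la K\ra$ and $\|\sum_xk_x\Psi\|$ are at most $CL^3$.

We extract a classical field from $\Psi$. With $p_*=\pi L(1,1,1)$, let
\begin{equation}
\xi_x=c_x+e^{ip_*x}c_x^\dag ,
\end{equation}
compressed to $n_x\le n_*$, where $n_*$ exceeds the largest particle number in $\Psi$ by two. Each $\xi_x$ is Hermitian or anti-Hermitian, and they all commute. They are therefore jointly distributed random variables in the state $\Psi$, and we denote their expectation by $\mathbb E$. Using hats for unitary lattice Fourier transforms, we define
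\begin{equation}
\phi(x)=L^{-3/2}\sum_{|p|\le p_0}\hat\xi_pe^{ipx},\qquad p_0=L^{3/7}.
\end{equation}
We have $(\hat\xi_p-\hat c_p)\Psi=\hat c_{p_*-p}^\dag\Psi$, and the mode $p_*-p$ has kinetic energy of order $L^2$. Thus
\[
L^{-3}\sum_{|p|\le p_0}\|(\hat\xi_p-\hat c_p)\Psi\|^2\le CL^{-3}\Big(L^{-2}\la K\ra+p_0^3L^{-3}\sum_x\la k_x\ra\Big)\le Cp_0^{-4}.
\]
For $|p|\le p_0$ we also have $|p|^2\le(1+Cp_0^2/L^2)(h_p-1)$. It follows that
\begin{equation}\label{cl}
\mathbb E\|\nabla\phi\|_2^2\le L^{-3}\la K\ra+C/p_0,\qquad L^{-3}\sum_x\|(c_x-\phi(x))\Psi\|^2\le Cp_0^{-2}.
\end{equation}

Let $\phi'(x)$ be $\phi(x)$ with the term in $\xi_x$ removed. The coefficient of that term is $O(p_0^{-4})$, so the second bound also holds for $\phi'$. Now $\phi'(x)$ commutes with every operator at $x$, and we may apply Section~\ref{s2} at that site with $\zeta=\phi'(x)$. Since $P(\tilde v-U)P=0$, Eq.~(\ref{gap}) gives
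\[
|\la\tilde v\ra-\mathbb E\,U(x,\phi'(x))|\le\|(c_x-\phi'(x))\Psi\|\,\big(\|(\tilde v-U)\Psi\|+\|(\tilde v-U)P\Psi\|\big).
\]
By Eqs.~(\ref{U}) and (\ref{cl}), the average of the right side over $x$ is at most $C/p_0$.

By Eq.~(\ref{U}), replacing $\phi'$ by $\phi$ costs $O(p_0^{-4})$. Replacing the lattice average by the integral costs $O(1/L)$, because Parseval's identity gives
\begin{equation}\label{shift}
L^{-3}\sum_x|\phi(x+r)-\phi(x)|^2\le|r|^2\|\nabla\phi\|_2^2,\qquad r\in\mathbb R^3 .
\end{equation}
Altogether,
\begin{equation}\label{low}
L^{-3}E_L\ge\mathbb E\F(\phi)-CL^{-3/7}.
\end{equation}

Equations (\ref{up}) and (\ref{low}) show that $\mathbb E(\F(\phi)-\F_{\min})\to0$. Let $\phi_*\in\mathcal M$ be nearest to $\phi$ in $L^2$. By the compactness of minimizing sequences, $\|\phi-\phi_*\|_2\to0$ in probability. The variables $\|\phi\|_2^2$ are uniformly integrable, since
\[
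\|\nabla\phi\|_2^2\le C+\F(\phi)-\F_{\min},\qquad
\mathbb E\Big|\int\phi\Big|^4=\Big\|\Big(L^{-3}\sum_x\xi_x\Big)^2\Psi\Big\|^2\le CL^{-6}\Big\|\sum_xk_x\Psi\Big\|^2\le C.
\]
Hence $\mathbb E\|\phi-\phi_*\|_2^2\to0$. With Eqs.~(\ref{cl}) and (\ref{shift}), we get $L^{-3}\sum_x\|(c_x-\phi_*(x))\Psi\|^2\to0$. This implies that $\gamma-\mathbb E|\phi_*\ra\la\phi_*|$ tends to zero in trace norm. We have proved the following result.

\medskip\noindent\textbf{Theorem 1.} \emph{For $0<q<1$, $g>0$, $\mu\in\mathbb R$ and smooth $V$,}
\[
|L^{-3}E_L-\F_{\min}|\le CL^{-3/7}.
\]
\emph{For any sequence of ground states there are probability measures $\mathbb P_L$ on $\mathcal M$ such that}
\[
\Big\|\gamma-\int|\phi\ra\la\phi|\,d\mathbb P_L(\phi)\Big\|_1\to0 .
\]
\emph{Every $\phi\in\mathcal M$ is a smooth solution of Eq.~(\ref{stat}).}
\medskip

Since $U=(V-\mu)|\zeta|^2+O(|\zeta|^4)$, the minimizers are nonzero when $\mu>\inf\mathrm{spec}(-\Delta+V)$. If the minimizer is unique up to a phase, the condensation is complete.

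This is the case for constant $V$, where the minimizers are constants and $W$ is a strictly convex function of $R$. Indeed, in terms of the central moments $m_j$ of $n$ in $u_0$, we have $d^2W/dR^2=[(m_4-m_2^2)m_2-m_3^2]/(2m_2^3)$, which is positive by Cauchy--Schwarz.

\section{THE TIME-DEPENDENT GROSS--PITAEVSKII EQUATION OF DEFORMED STATISTICS}\label{s5}
Now $g$ may have either sign. Let $\psi$ be a smooth solution of Eq.~(\ref{GPE}) on $[0,t_0]$. Constants may depend on $\psi$ and $t_0$.

Such solutions exist for all smooth data and small $t_0$, by the standard energy method. Put $\kappa=1/R'(|\psi|^2)$ and add the viscosity term $\nu\kappa\Delta\psi$, $0<\nu\le1$, to $\partial_t\psi$. For $j\ge3$, the function $\psi_j=(\kappa\Delta)^j\psi$ obeys $\partial_t\psi_j=(i+\nu)\kappa\Delta\psi_j+r_j$. The Gagliardo--Nirenberg inequalities give $\|r_j\|_2\le C(1+\|\psi\|_{H^{2j}})\le C(1+\|\psi_j\|_2)$, with $C$ controlled by $\|\psi\|_{C^2}$. Gr\"onwall's lemma for $\int|\psi_j|^2/\kappa$ then bounds all Sobolev norms on a common time interval, uniformly in $\nu$. Compactness gives a solution as $\nu\to0$.

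We let $\E=\E_t$ be built from $\psi(t,\cdot)$, put $M=L^{3/2}$, and omit site indices when possible.

\subsection{The corrected distance}
We first record a form bound. If $Z_x$ are Hermitian one-site operators with $\|Z_x\|\le C$ and $\|\Pi_xZ_xP_x\|\le CL^{-2}$, then
\begin{equation}\label{form}
\pm\sum_xZ_x\le\tfrac12\E+C(\Q+L).
\end{equation}
To see this, write $Z=QZQ+(\Pi^\perp ZP+\mathrm{h.c.})+O(L^{-2})$. The first and last terms contribute at most $C(\Q+L)$. By Section~\ref{s2}, $\Pi^\perp Zu_0=a^\dag f$ with $\|f\|\le C$, and $\la u_0,f\ra=\la u_1,a^\dag f\ra=0$. With $\sigma=|f\ra\la u_0|$ we have
\[
\Big|\sum_x\la a_x\chi,\sigma_x\chi\ra\Big|^2\le\la\E\ra\sum_{x,y}(h^{-1})_{xy}\la\sigma_x^\dag\sigma_y\ra\le C\la\E\ra\la\Q+L\ra .
\]
In the last step we commuted $\sigma_x^\dag$ with $\sigma_y$, and used $h^{-1}\le1$, $\sigma\sigma^\dag\le CQ$ and $(h^{-1})_{xx}\le CL^{-2}$. This proves Eq.~(\ref{form}).

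With $w=-\Delta_L\psi$, the Hamiltonian is, up to a scalar,
\begin{equation}
H=\E+\sum_xS_x,\qquad S=-a^\dag a+wa^\dag+\bar wa+v(n).
\end{equation}
By Eqs.~(\ref{u}) and (\ref{GPE}),
\begin{equation}\label{res}
\varepsilon:=\la u_1,Su_0\ra-iR'\dot\psi=(\Delta-\Delta_L)\psi .
\end{equation}
Thus $\varepsilon$ and $\dot\varepsilon$ are $O(L^{-2})$. This is the only place where the GPE enters. We define
\begin{equation}\label{T}
T_0=\Pi^\perp S\Pi-\frac{2i\dot\psi}{R'}|u_2\ra\la u_1|+\frac{\varepsilon}{R'}|u_1\ra\la u_0|,\qquad
T=T_0+T_0^\dag+\lambda Q,\qquad \G=\E+\sum_xT_x+\lambda L .
\end{equation}
Equation (\ref{form}) applies to $T_0+T_0^\dag$. For a sufficiently large constant $\lambda$, we therefore have
\begin{equation}\label{coer}
\tfrac12\E+L\le\G\le C(\E+L).
\end{equation}
The operator $T-\lambda$ has finite rank and is built from rapidly decaying vectors, so $[a,T]$ is bounded. Equations (\ref{B1}), (\ref{B2}) and (\ref{coer}) give $\mathrm{Re}\la\E\chi,\G\chi\ra\ge\frac12\|\E\chi\|^2-CL^3\|\chi\|^2$. Hence
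\begin{equation}\label{ell}
D(\chi)\le\|\E\chi\|\le C\big(\|\G\chi\|+M\|\chi\|\big).
\end{equation}

\subsection{The time derivative}
Let $O=S-T$ and $\mathcal D=\partial_t+i[O,\cdot\,]$. A direct computation gives
\begin{equation}\label{der}
\dot\G:=\partial_t\G+i[H,\G]=\sum_x(b_x^\dag Y_x+\mathrm{h.c.})+\sum_xZ_x,\qquad Y=\mathcal Da=-i[a,O]-\dot\psi,\qquad Z=\mathcal DT .
\end{equation}
The choice (\ref{T}) ensures that $Ou_0\in i\dot\psi u_1+\mathbb Cu_0$ and $\Pi^\perp Ou_1=2i\dot\psi u_2$. Together with Eq.~(\ref{u}), this gives
\begin{equation}\label{Y}
Yu_0=0,\qquad Yu_1=\tau u_0
\end{equation}
for a scalar $\tau$.

We apply $\mathcal D$ to the identities $aP=0$ and $a^2\Pi=0$. By Eq.~(\ref{Y}), we get $a\,\mathcal DP=0$ and $a^2\,\mathcal D\Pi=0$. The derivative of a projection is Hermitian and off-diagonal, so $\mathcal DP=\mathcal D\Pi=0$. Hence $\Pi ZP=\mathcal D(\Pi TP)=O(L^{-2})$. Since $Z$ is bounded, Eq.~(\ref{form}) gives $\pm\sum_xZ_x\le C\G$.

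We write $Y=\tau a+Y'$, so that $Y'\Pi=0$. From $[a,S]=-ka+wk+(V+gn)c$ we see that $k^{-1/2}Y'k^{-1}$ is bounded. Equations (\ref{gap}) and (\ref{wt}) then give
\begin{equation}\label{Yp}
\|k^{-1/2}Y'\chi\|\le C\|a^2\chi\|.
\end{equation}
The scalar $\tau$ and the vectors $u_0$ and $\omega=Y'^\dag u_0$ are Lipschitz in $x$, uniformly in $L$. Summation by parts bounds $|\sum_x\la b_x^\dag\tau_xa_x\ra|$ by $C\la\E\ra$.

For $e=\la xy\ra$, let $P_e=P_xP_y$ and $Q_e=1-P_e$. Then
\begin{equation}\label{split}
\sum_xb_x^\dag Y'_x=\sum_xa_x^\dag Y'_x+L^2\sum_eA_e^\dag P_e(Y'_x-Y'_y)+X,\qquad X=L^2\sum_eA_e^\dag Q_e(Y'_x-Y'_y).
\end{equation}
By Eqs.~(\ref{wt}), (\ref{S2}) and (\ref{Yp}), the expectation of the first sum is at most $C(\la\E\ra+L^{-3}D^2)$ in modulus.

In the second sum, $P_e(Y'_x-Y'_y)=|u_0^x\otimes u_0^y\ra\la\omega^x\otimes u_0^y-u_0^x\otimes\omega^y|$. The vector on the right is orthogonal to $u_0^x\otimes u_0^y$, and it is antisymmetric up to $O(1/L)$. We apply Eq.~(\ref{anti}) to $Q_e\chi$ and use $A_eP_e=0$. This gives
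\[
\|P_e(Y'_x-Y'_y)\chi\|\le C\|A_e\chi\|+CL^{-1}\|Q_e\chi\|.
\]
Since $Q_e\le Q_x+Q_y$, the second sum contributes at most $C\la\E\ra$.

For the last term, Eqs.~(\ref{gap}), (\ref{wt}) and (\ref{S1}) give $Q_ek_xQ_e\le CL^{-2}\E$, and likewise for $k_y$. Also $L^2\sum_e\la A_e\chi',\E A_e\chi'\ra\le D(\chi')^2$. With Eq.~(\ref{Yp}), we obtain
\begin{equation}\label{X}
|\la\chi',X\chi\ra|\le CD(\chi')I(\chi),\qquad I(\chi)^2=\sum_x\|a_x^2\chi\|^2\le CM^{-2}D(\chi)^2 .
\end{equation}

\subsection{Localization of the remaining term}
Equations (\ref{ell}) and (\ref{X}) alone leave an error of order $M$, which is just too large. We gain a power of $L$ by localizing in the density of excited sites.

Let $\delta=L^{-1/8}$, and let $B$ be a lattice cube of side $\asymp\delta$ around the origin. We define
\begin{equation}
\Omega^2=L^3\sum_x\Big(|B|^{-1}\sum_{r\in B}Q_{x+r}\Big)^2,\qquad \varrho=(L^3/|B|)^{1/2}\asymp L^{3/16}.
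\end{equation}
Then $\Q\le\Omega$, and changing one $Q_x$ changes $\Omega$ by at most $\varrho$. Equations (\ref{gap}) and (\ref{S2}) give $\Omega^2\le C\E^2+\varrho^2\E$. Since the square root is operator monotone,
\begin{equation}\label{Om}
\Omega\le C(\E+\varrho^2)\le C\G .
\end{equation}

Suppose that $\chi$ is supported in $\Omega\le M$. The operator $a_x^2$ does not increase $\Q$, and $M\ll|B|$. Hence
\[
\|a_x^2\chi\|^2\le2|B|^{-2}\sum_{r\ne s\in B}\|P_{x+r}P_{x+s}a_x^2\chi\|^2 .
\]
On the right, we replace $a_x^2$ by $a_{x+r}a_{x+s}$ using Eq.~(\ref{S3}). The operator $\beta=Pa$ satisfies $\beta^\dag\beta\le CQ$, so we obtain
\begin{equation}\label{I}
I(\chi)\le CM^{-1}\big(\|\Omega\chi\|+\delta^{1/2}D(\chi)\big).
\end{equation}

We choose an integer $J$ such that $s_0=2^{-J}M\asymp\delta^{1/2}M$, and put $s_j=2^js_0$. Let $\theta_0,\dots,\theta_J$ be a smooth dyadic partition of unity in $\Omega$. We take $\theta_0$ supported in $[0,2s_0]$, $\theta_j$ in $[s_j/2,2s_j]$ for $0<j<J$, and $\theta_J$ in $[M/2,\infty)$. Put
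\[
\chi_j=\theta_j\chi,\qquad d_j^2=M^{-1}\|\G\chi_j\|^2+s_j\|\chi_j\|^2 .
\]
Equation (\ref{ell}) gives $D(\chi_j)\le CMs_j^{-1/2}d_j$. Next, $I(\chi_j)\le CM^{-1}s_j^{1/2}d_j$. This follows from Eq.~(\ref{I}) for $j<J$ and from Eq.~(\ref{X}) for $j=J$.

The operator $X$ changes $\Omega$ by at most $2\varrho\ll s_0$. It therefore couples $\chi_j$ and $\chi_l$ only if $|j-l|\le2$. Thus
\begin{equation}\label{X2}
|\la X\ra|\le C\sum_jd_j^2\le C\la\Omega+s_0\ra+CM^{-1}\Big(\|\G\chi\|^2+\sum_j\|[\G,\theta_j]\chi\|^2\Big).
\end{equation}

It remains to estimate the commutators. We regard $\theta=\theta_j$ as a function of the variables $Q_x\in\{0,1\}$, and denote by $\partial_x\theta$ the difference in $Q_x$. The quantity $\Omega$ is the Euclidean norm of a vector that depends linearly on these variables, and $\theta$ is constant near $\Omega=0$. Hence
\[
|\partial_x\theta|\le C\eta,\qquad |\partial_x\partial_z\theta|\le C\eta^2,\qquad \eta=\varrho/s_j\le C2^{-j}L^{-5/4}.
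\]
These differences vanish unless $\Q\le2M$. Since $[a_x,\theta]=\beta_x\partial_x\theta$, we have
\begin{equation}\label{com}
[\G,\theta]=\sum_x\Big(\partial_x\theta\,(P_xT_xQ_x-Q_xT_xP_x)-\partial_x\theta\,\beta_x^\dag b_x+b_x^\dag\beta_x\partial_x\theta\Big).
\end{equation}

For vectors $f_x$ supported in $\Q\le2M$, Cauchy--Schwarz in each joint eigenspace of the $Q_x$ gives
\[
\Big\|\sum_xQ_xf_x\Big\|^2\le2M\sum_x\|f_x\|^2 .
\]
Moreover, $\sum_x(\partial_x\theta)^2Q_x\le CM\eta^2$. By these two bounds, the terms in $T$ applied to $\chi$ have squared norm at most $CML^3\eta^2\|\chi\|^2$. By the first bound and Eq.~(\ref{B2}), the term in $\beta_x^\dag b_x$ gives at most $CM\eta^2\|\E\chi\|^2$.

For the last term of Eq.~(\ref{com}), put $f_x=\beta_x\partial_x\theta\,\chi$. The commutation relations give
\begin{equation}\label{last}
\Big\|\sum_xb_x^\dag f_x\Big\|^2=\sum_{x,y}\la b_yf_x,b_xf_y\ra+\sum_z\Big\|k_z^{1/2}\sum_xh_{zx}f_x\Big\|^2 .
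\end{equation}
We have $a_zf_x=\beta_x\partial_x\theta\,a_z\chi+f_{xz}$, where
\[
f_{xz}=\beta_x\beta_z\partial_x\partial_z\theta\,\chi\quad(z\ne x),\qquad f_{xx}=-\beta_x\partial_x\theta\,a_x\chi .
\]
In particular $\|a_zf_x\|\le C\eta\|a_z\chi\|$, and $\sum_{x,z}\|f_{xz}\|^2\le C(\eta^2+M\eta^4)\la\E\ra$. The matrix $h$ has nearest-neighbor range and norm $O(L^2)$. By Eq.~(\ref{wt}), the second sum in Eq.~(\ref{last}) is therefore at most $CL^4\eta^2\la\E\ra$. The first is at most
\[
\sum_{x,y}\|b_yf_x\|^2\le CM\eta^2\|\E\chi\|^2+CL^4(\eta^2+M\eta^4)\la\E\ra .
\]

Now $M\eta^2\le C4^{-j}/L$ and $L^4\eta^2\le C4^{-j}M$. Using Eqs.~(\ref{coer}) and (\ref{ell}), we find
\[
\sum_j\|[\G,\theta_j]\chi\|^2\le C\big(\|\G\chi\|^2+M\la\G\ra\big).
\]
We insert this and Eq.~(\ref{Om}) in Eq.~(\ref{X2}), and add the other terms of Eq.~(\ref{der}). The result is
\begin{equation}\label{key}
|\la\chi,\dot\G\chi\ra|\le C\big(\la\chi,\G\chi\ra+M^{-1}\|\G\chi\|^2+L^{-1/16}M\|\chi\|^2\big).
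\end{equation}
We read the commutator in $\dot\G$ as $\la H\chi,\G\chi\ra-\la\G\chi,H\chi\ra$. Both sides are then continuous in the graph norm of $\G$, so Eq.~(\ref{key}) holds on its whole domain.

\subsection{Propagation of the condensate}
Let $\Psi_t=e^{-itH}\Psi_0$, where $\Psi_0$ is normalized and has bounded particle number. We put
\[
F(t)=\la\Psi_t,\G(\G+M)^{-1}\Psi_t\ra,\qquad \chi=(\G+M)^{-1}\Psi_t .
\]
Differentiating the resolvent gives $\dot F=M\la\chi,\dot\G\chi\ra$. We also have $M\la\chi,\G\chi\ra+\|\G\chi\|^2=F$ and $M\|\chi\|\le1$. Hence Eq.~(\ref{key}) becomes
\begin{equation}
\dot F\le C(F+L^{-1/16}).
\end{equation}
Gr\"onwall's lemma gives $F(t)\le C(F(0)+L^{-1/16})$, and this extends to all normalized $\Psi_0$ by density. The function $s/(s+M)$ is operator monotone, so Eq.~(\ref{coer}) allows us to replace $\G$ by $\E$.

Finally, take $\Psi_0=\bigotimes_xu_0(\psi(0,x))$, for which $\E_0\Psi_0=0$. The bound just obtained gives $\|\mathbf 1(\E_t>M)\Psi_t\|\le CL^{-1/32}$. Since $K\Psi_0=\sum_xw_xc_x^\dag\Psi_0$, we have $\|H\Psi_0\|\le CL^3$. Jensen's inequality gives $\|\Xi\Psi_0\|\le CL^3$. Both norms are conserved, so Eq.~(\ref{mom}) yields $\|\E_t\Psi_t\|\le CL^3$. Therefore
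\[
\la\Psi_t,\E_t\Psi_t\ra\le M+\|\E_t\Psi_t\|\,\|\mathbf 1(\E_t>M)\Psi_t\|\le CL^{3-1/32}.
\]
We have proved the following result.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $0<q<1$ and $g\in\mathbb R$, let $V$ be smooth, and let $\psi$ be a smooth solution of Eq.~(\ref{GPE}) on $[0,t_0]$. For every normalized $\Psi_0$ and all $0\le t\le t_0$,}
\[
\Big\la\Psi_t,\frac{\E_t}{\E_t+L^{3/2}}\Psi_t\Big\ra\le C\Big\la\Psi_0,\frac{\E_0}{\E_0+L^{3/2}}\Psi_0\Big\ra+CL^{-1/16}.
\]
\emph{If $\Psi_0=\bigotimes_xu_0(\psi(0,x))$, then}
\[
L^{-3}\la\Psi_t,\E_t\Psi_t\ra\le CL^{-1/32},\qquad \big\|\gamma_t-|\psi(t)\ra\la\psi(t)|\big\|_1\le CL^{-1/64}.
\]
\medskip

At $q=1$ we have $R=z$ and $W=z^2/2$, and Eq.~(\ref{GPE}) is the ordinary GPE. For $q<1$ and small $z=|\psi|^2$, the coefficients of $-\Delta\psi$ and $g\psi$ in $i\partial_t\psi$ are
\begin{equation}\label{exp}
\frac1{R'}=1+\frac2{[2]}([2]-2)z+O(z^2),\qquad \frac{W'}{R'}=\frac2{[2]}z+O(z^2),\qquad [2]=q+q^{-1}.
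\end{equation}
Averaging the Heisenberg equation for $c_x$ in a product of coherent states would instead give the kinetic coefficient $\la u_0,ku_0\ra=1+([2]-2)z+O(z^2)$. Theorem 2 shows that this factorization gives the wrong equation.

\section{Conclusion}\label{s6}
We derived the stationary and the time-dependent GPE for $q$-bosons from a many-body Hamiltonian at fixed deformation. In the limit the Laplacian keeps its usual form. The deformation enters through the particle density $R(|\psi|^2)$, through a density-dependent effective mass, and through the interaction.

In particular, the Thomas--Fermi relation is $V+g\,dW/dR=\mu$, which depends on $q$ even when $q$ is uniform. This differs from the Jackson-derivative equation, where a uniform deformation leaves the Thomas--Fermi profile unchanged \cite{MKNM}.

The proofs use only that $k\ge1$, and that $k$ and $1+[n]$ grow at the same exponential rate. They therefore also cover the two-parameter statistics $[n]=(p^n-q^n)/(p-q)$ with $p>1$, $0<q<p$ and $p+q\ge2$.

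Our results concern the lattice model (\ref{H}) at zero temperature, and we do not claim that the exponents are optimal. Positive temperature, and the dynamics after a possible loss of smoothness, are not treated here.

\end{document}
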